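\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{{\mathbf0}}
\newcommand{\1}{{\mathbf1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Equilibrium Numbers in Non-Square Bimatrix Games\\
via Balls in Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic bimatrix game has no more equilibria than a
best-response polytope has vertices.
Ickstadt, Theobald, and von Stengel showed that for $d\times n$
games with fixed~$d$ this bound is asymptotically sharp:
games built from dual cyclic polytopes miss only a fraction
$O(1/n)$ of the largest possible vertex number.
We give a simpler proof.
The vertices are distributions of balls into a row of boxes,
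and the equilibria are the distributions that respect a capacity
limit in every second box.
This yields one formula for the equilibrium number for all
parities of $d$ and~$n$.
The missed fraction, with its exact leading constant, is then a
collision probability as in the birthday problem.
The proof also shows that this fraction vanishes whenever
$d=o(\sqrt n)$.
\end{abstract}

\section{Introduction}

A bimatrix game is given by two $d\times n$ payoff matrices,
one for each player.
If the payoffs are generic, then the game has finitely many Nash
equilibria, and each of them uses a different vertex of a
$d$-dimensional polytope with at most $d+n$ facets.
The Upper Bound Theorem for polytopes therefore limits the number
of equilibria.

\citet{ITvS26} proved that this limit is almost reached when $d$
is fixed and $n$ grows.
This is their main theorem for games of general size
(their Theorem~7, refined in their Theorem~8), and it is the
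subject of this note.
Their optimal $3\times n$ games and their computer-assisted upper
bound for $4\times5$ games are separate results, which we do not
reprove.

\subsection{Results and methods}

The games in question come from two dual cyclic polytopes, where
the labels of the second polytope are swapped in pairs.
Theorem~\ref{t-main} gives their exact equilibrium number and the
leading term of the fraction of non-equilibrium vertices.
It contains Theorems 7 and~8 of \citet{ITvS26} in full.

The original proof lists the equilibria separately for the four
parity combinations of $d$ and~$n$.
It then estimates the resulting sums of binomial coefficients,
and expands them to second order to find the leading constant.

We instead identify the one way in which a vertex can
\emph{fail} to be an equilibrium (Lemma~\ref{l-runs}).
When vertices are written as distributions of balls into boxes,
a failure is an overfull box (Lemma~\ref{l-boxes}).
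Both lemmas hold for all $d$ and~$n$.
The asymptotics follow by adding the overflow probabilities of
the boxes, so that the formula for the equilibrium number never
has to be estimated or expanded.
The same step gives an explicit bound that is valid when $d$
grows with~$n$.

\subsection{Related work}

\citet{QS97} conjectured that generic $n\times n$ games have at
most $2^n-1$ Nash equilibria.
This holds for $n\le4$ \citep{K97,MP99} and for $n=5$
\citep{ITvS25}.
\citet{vS99} refuted it for $n\ge6$, and for this purpose
introduced the swap labeling of dual cyclic polytopes and counted
its equilibria for even $d=n$.
\citet{ITvS26} extended the construction to all $d$ and~$n$, and
we use it unchanged.
Both papers assemble the equilibria from the bit patterns
00, 11, and 0110; Lemma~\ref{l-runs} describes the same set by
what it excludes.

Our tools are classical.
Grouping adjacent 1's into pairs is the usual way of counting the
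facets of a cyclic polytope \citep{G63}.
For indistinguishable balls in boxes and the Bonferroni
inequalities see \citet[Chapters II and~IV]{F68}.

\section{Background}

This section recalls standard facts.
Throughout, $d,n\ge1$, $N=d+n$, and $[N]=\{1,\ldots,N\}$.

\subsection{Games and labeled polytopes}
\label{s-games}

The best-response polytopes of a $d\times n$ game $(A,B)$ are
\begin{equation}
\label{PQ}
P=\{x\in\reals^d\mid x\ge\0,~B\T x\le\1\},\qquad
Q=\{y\in\reals^n\mid Ay\le\1,~y\ge\0\},
\end{equation}
where the payoffs are shifted, if needed, to make these sets
bounded.
The $N$ inequalities of each polytope carry the \emph{labels}
$1,\ldots,N$ in the order written, and a point has the labels of
its tight inequalities.
The game is \emph{nondegenerate} if points of $P$ have at most
$d$ labels and points of $Q$ at most~$n$.
In that case an \emph{equilibrium} is a vertex pair $(x,y)$ whose
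label sets partition $[N]$, and $x$ is called an
\emph{equilibrium vertex}; it determines~$y$.
The equilibria other than $(\0,\0)$ are, after scaling, exactly
the Nash equilibria \citep[see][]{vS02}.

Conversely, take polytopes of dimensions $d$ and~$n$, each given
by $N$ inequalities labeled with $1,\ldots,N$, of which at most
$d$, respectively $n$, are tight at any point.
If the labels of some vertex pair $(x,y)$ partition $[N]$, then
these polytopes come from a nondegenerate game
\citep[Prop.~2.1]{vS99}.
Namely, use as coordinates the slacks of the inequalities that
are tight at $x$ and at~$y$.
The other inequalities are strict at the new origins and can be
scaled to have right-hand side~1.
This gives (\ref{PQ}) after a common renaming of the labels.

\subsection{Dual cyclic polytopes and the Upper Bound Theorem}
\label{s-cyclic}

Fix reals $t_1<\cdots<t_N$.
The \emph{dual cyclic polytope} $C_d(N)^\Delta$ can be realized
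as the set of real polynomials $f$ of degree at most $d$ with
$\sum_i f(t_i)=1$ and $f(t_i)\ge0$ for $i\in[N]$.
At most $d$ of these inequalities can be tight.
We record a vertex $f$ as a bitstring with a 1 in position $i$ if
$f(t_i)=0$.
It has $d$ 1's and $n$ 0's, and so has the form
\begin{equation}
\label{string}
1^{r_0}\,0\,1^{r_1}\,0\,\cdots\,0\,1^{r_n},
\qquad r_0+\cdots+r_n=d.
\end{equation}
A polynomial of degree $d$ with $d$ distinct roots changes sign
at each of them.
Hence (\ref{string}) is a vertex if and only if
$r_1,\ldots,r_{n-1}$ are even, the \emph{evenness condition} of
\citet{G63}.
Call a set of integers \emph{alternating} if its elements, in
increasing order, alternate in parity.
Then Gale evenness says that the positions of the 0's form an
alternating set.

The Upper Bound Theorem \citep{M70} states that no $d$-polytope
with at most $N$ facets has more vertices than $C_d(N)^\Delta$.
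We need it only for Corollary~\ref{c-max}.

\section{Games from cyclic polytopes}

Cut $[N]$ into the \emph{blocks} $\{1,2\},\{3,4\},\ldots$, with a
final block $\{N\}$ if $N$ is odd.
The \emph{swap permutation} $\pi$ exchanges the elements of each
two-element block, and fixes $N$ if $N$ is odd.
From now on, let $P=C_d(N)^\Delta$ with label $i$ on its $i$th
inequality, and $Q=C_n(N)^\Delta$ with label $\pi(i)$ on its
$i$th inequality.

\subsection{Equilibrium vertices as balls in boxes}

Consider a vertex of $P$, and let $S$ be the set of positions of
its 1's.
A vertex of $Q$ with the complementary labels must have its 0's
exactly in the positions $\pi(S)$.
By Gale evenness for~$Q$, we therefore have an equilibrium vertex
if and only if $\pi(S)$ is alternating.
A \emph{run} is a maximal nonempty set of consecutive integers
in~$S$.

\begin{lemma}
\label{l-runs}
A vertex of $P$ is an equilibrium vertex if and only if every run
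that contains a block is a union of blocks.
\end{lemma}

\begin{proof}
Suppose a run contains a block but is not a union of blocks.
Then it covers some block completely and only half of an adjacent
block.
With bars between blocks, the bits there are $01|11$, $01|1$, or
$11|10$.
The swap turns them into $10|11$, $10|1$, or $11|01$.
Each of these contains 101, so $\pi(S)$ is not alternating.

Conversely, suppose there is no such run.
Different runs meet different blocks, so their images under $\pi$
appear in the same order as the runs.
It thus suffices to show that the image of each run is
alternating, starts with an odd number unless the run
contains~1, and ends with an even number unless the run
contains~$N$.
This is clear for a union of blocks, which is its own image.
Any other run contains no block and so has at most two elements.
By Gale evenness, it is $\{1\}$, or $\{2i,2i+1\}$ with $2i+1<N$,
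or $\{N\}$ with $N$ even.
The images $\{2\}$, $\{2i-1,2i+2\}$, and $\{N-1\}$ are as
required.
\end{proof}

Now take a row of $n+1$ boxes, numbered $0,\ldots,n$.
Represent the vertex (\ref{string}) by putting
$\lfloor r_j/2\rfloor$ identical balls into box~$j$, and call
$\eps=r_0\bmod2$ its \emph{type}.
Because only $r_0$ and $r_n$ can be odd, the number of balls is
\begin{equation}
\label{m}
m=\lfloor(d-\eps)/2\rfloor.
\end{equation}
The parity of $r_n$ is that of $d-\eps$, so no information is
lost.
That is, the vertices of type $\eps$ correspond bijectively to
all $\binom{n+m}{n}$ distributions of $m$ balls into the boxes.

For a given type $\eps$, call box $j$
\begin{itemize}
\item \emph{free}, with unlimited capacity, if $j+\eps$ is even;
\item \emph{small}, with capacity 1, if $j+\eps$ is odd and
$0<j<n$;
\item \emph{closed}, with capacity 0, if $j+\eps$ is odd and
$j\in\{0,n\}$.
\end{itemize}
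Every second box is free, and the small boxes are those between
two free boxes.
Hence there are $h+1$ free, $h$ small, and $e$ closed boxes, where
\begin{equation}
\label{he}
h=\lfloor(n-\eps)/2\rfloor,\qquad e=n-2h\le2.
\end{equation}

\begin{lemma}
\label{l-boxes}
A vertex of $P$ is an equilibrium vertex if and only if no box
holds more balls than its capacity.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l-runs} to each run $1^{r_j}$ with $r_j>0$.
For $j\ge1$, the number of bits before this run has the parity of
$j+\eps$.
For $j<n$, so has the position of its last bit.
Hence the run is a union of blocks if and only if box $j$ is
free.
Otherwise, each end of the run that borders on a~0 splits a
block.
There are two such ends if the box is small, and one if it is
closed, and the rest of the run consists of whole blocks.
So the run contains no block if and only if $r_j\le2$ for a small
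box, or $r_j\le1$ for a closed box.
These are the stated capacities.
\end{proof}

\subsection{Almost all vertices are equilibrium vertices}

The number of ways to put $m$ balls into $h$ small and $h+1$ free
boxes, sorted by the number $i$ of occupied small boxes, is the
Delannoy number
\begin{equation}
\label{sigma}
\sigma(m,h)=\sum_{i=0}^{\min(m,h)}\binom hi\binom{h+m-i}{h}
=\sum_{i=0}^{\min(m,h)}\frac{(h+m-i)!}{i!\,(m-i)!\,(h-i)!}\,.
\end{equation}
This is the function $\sigma$ of \citet{ITvS26}.
Parts (a) and (b) of the next theorem are their Theorems 7
and~8, and part (c) is an addition.

\begin{theorem}
\label{t-main}
Let $P$ have $V$ vertices, of which $E$ are equilibrium vertices,
and let $\ell=\lfloor d/2\rfloor$.
\begin{itemize}
\item[\textup{(a)}] For all $d$ and $n$,
\[
E=\sigma\bigl(\lfloor\tfrac d2\rfloor,\lfloor\tfrac n2\rfloor\bigr)
+\sigma\bigl(\lfloor\tfrac{d-1}2\rfloor,
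\lfloor\tfrac{n-1}2\rfloor\bigr).
\]
\item[\textup{(b)}] For fixed $d$ and growing $n$, we have
$1-E/V=c/n+O(1/n^2)$, where $c=\binom\ell2$ if $d$ and $n$ are
both even, and $c=\binom{\ell+1}2$ otherwise.
\item[\textup{(c)}] For all $d$ and $n$, we have
$1-E/V\le\binom{\ell+1}2/n$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{l-boxes}, there are $\sigma(m,h)$ equilibrium
vertices of type~$\eps$, with $m$ and $h$ as in (\ref{m})
and~(\ref{he}).
Adding the two types gives~(a).

Choose a vertex of type $\eps$ uniformly at random, and let
$F_\eps$ be the probability that some box overflows.
Suppose we demand minimum contents for some boxes, $t$ balls in
total.
Removing these balls leaves an arbitrary distribution of $m-t$
balls.
So the demand is met with probability
\[
p_t=\binom{n+m-t}{n}\Big/\binom{n+m}{n}
=\prod_{i=0}^{t-1}\frac{m-i}{n+m-i}
\]
if $t\le m$, and $p_t=0$ otherwise.
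A closed box overflows with probability $p_1$ and a small box
with probability~$p_2$.
Therefore
\begin{equation}
\label{union}
F_\eps\le e\,p_1+h\,p_2\le\frac{c_\eps}{n},
\qquad\hbox{where}\quad c_\eps=e\,m+\binom m2.
\end{equation}
For fixed $d$, both inequalities are tight up to $O(1/n^2)$.
For the second, this holds because $h=n/2+O(1)$.
For the first, the error is by Bonferroni's inequality at most the
sum, over all pairs of boxes, of the probability that both
overflow.
This sum is at most $p_2+n\,p_3+n^2p_4$, and $p_t=O(n^{-t})$.

The fraction $1-E/V$ is the average of $F_0$ and $F_1$, weighted
by the numbers of vertices of the two types.
By (\ref{he}), the values of $e$ for types 0 and~1 are 0 and~2 if
$n$ is even, and 1 and~1 if $n$ is odd.

If $d$ is odd, then $m=\ell$ for both types.
The weights are equal, and
$(c_0+c_1)/2=\ell+\binom\ell2=\binom{\ell+1}2$, which shows (b)
and~(c).

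If $d$ is even, then type~0 has $m=\ell$ and $c_0=c$.
Type~1 has $m=\ell-1$, and hence only $\ell/(n+\ell)$ times as
many vertices, which shows~(b).
Finally, (c) holds because $c_0\le\binom{\ell+1}2$ and
$c_1\le2(\ell-1)+\binom{\ell-1}2=\binom{\ell+1}2-1$.
\end{proof}

Part (b) can also be stated for the number $V-E$ of
non-equilibrium vertices.
Counting all distributions of both types gives
\begin{equation}
\label{V}
V=\binom{n+\lfloor d/2\rfloor}{n}
+\binom{n+\lfloor(d-1)/2\rfloor}{n}.
\end{equation}
So $V-E$ equals $c\,n^{\ell-1}/\ell!$ for even~$d$, and
$2c\,n^{\ell-1}/\ell!$ for odd~$d$, up to $O(n^{\ell-2})$.

As an example, let $d=4$ and $n=5$.
The table shows four vertices of~$P$.
\[
\begin{array}{ccccl}
\hbox{vertex}&\pi(S)&\eps&\hbox{balls}&\hbox{equilibrium}\\
\hline
11|01|10|00|0&\{1,2,3,6\}&0&(1,1,0,0,0,0)&\hbox{yes}\\
01|11|10|00|0&\{1,3,4,6\}&0&(0,2,0,0,0,0)&\hbox{no, box 1 is small}\\
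11|00|00|01|1&\{1,2,7,9\}&0&(1,0,0,0,0,1)&\hbox{no, box 5 is closed}\\
10|01|10|00|1&\{2,3,6,9\}&1&(0,0,1,0,0,0)&\hbox{yes}
\end{array}
\]
There are $21+6=27$ vertices in all, and
$\sigma(2,2)+\sigma(1,2)=13+5=18$ of them are equilibrium
vertices, so the game has 17 Nash equilibria.

\begin{corollary}
\label{c-max}
The maximum number $M$ of Nash equilibria of a nondegenerate
$d\times n$ game satisfies, with $V$ as in \textup{(\ref{V})},
\[
\Bigl(1-\frac{d(d+2)}{8n}\Bigr)V\;\le\;M+1\;\le\;V.
\]
\end{corollary}

\begin{proof}
The right inequality follows from the Upper Bound Theorem, as
observed by \citet{K97}.
Because $E\ge1$, Subsection~\ref{s-games} turns $P$ and $Q$ into
a nondegenerate game with $E-1$ Nash equilibria.
The left inequality then follows from Theorem~\ref{t-main}(c) and
$\ell\le d/2$.
\end{proof}

\subsection{Discussion}

The boxes explain the two constants in Theorem~\ref{t-main}(b).
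The term $\binom\ell2$ counts the pairs of balls that may collide
in a small box.
The additional term $\ell$ counts the single balls that may land
in a closed box.
It is absent when $d$ and $n$ are both even, because then almost
all vertices have type~0, for which no box is closed.

By Corollary~\ref{c-max}, the Upper Bound Theorem gives the
correct asymptotic equilibrium number not only for fixed~$d$, but
for all $d=o(\sqrt n)$, the familiar range of the birthday
problem.
The argument does not decide whether these games are exactly
optimal for even $d$ and~$n$, as conjectured by \citet{ITvS26}.

\end{document}
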